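\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CF}{\mathsf{CF}}

\begin{document}

\title{The number and length of logical Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a quantitative form of the completeness theorem for logical Bell inequalities, with matching upper and lower bounds. For any fixed number $n\ge2$ of agents, with $k$ settings each and $l$ outcomes, $k^{\Theta((kl)^n)}$ inequalities are necessary and sufficient, and the longest must contain $k^{\Theta((kl)^n)}$ propositions. This remains true if only quantum non-locality has to be detected. We also show that Pitowsky's correlation polytope on $k$ events has $2^{\Theta(k^2\log k)}$ facets.
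\end{abstract}

\section{Introduction}

Pitowsky identified Boole's ``conditions of possible experience'' with the facets of correlation polytopes, and recognized the Bell inequalities among them \cite{Pit91,Pit94}. Abramsky and Hardy showed that all such conditions have a logical origin: in any measurement scenario, finitely many \emph{logical Bell inequalities} detect every contextual model \cite{AH}. This completeness theorem is the centre of Abramsky's account of Boole's problem \cite{Abr}.

The theorem does not determine how many inequalities are needed, or how complicated they must be. We shall determine both, up to a constant factor in the exponent, for Bell scenarios with any fixed number of agents.

\section{The size of Boole's conditions}

Let $\varphi_1,\dots,\varphi_m$ be propositions, each about the outcomes of some jointly performable measurements, with repetitions allowed. If $K$ is the largest number of them that can be true together, the associated logical Bell inequality is
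\begin{equation}\label{LB}
\sum_{i=1}^m p(\varphi_i)\;\le\;K .
\end{equation}
We call $m$ its \emph{length} and $m-K$ its \emph{defect}. A set of Bell inequalities is \emph{complete} if every contextual model violates one of them. It is \emph{quantum-complete} if every contextual model realizable in quantum mechanics does so.

\begin{center}
\fbox{\parbox{0.8\textwidth}{Question: How many inequalities does a complete set need, and how large must their lengths and defects be?}}
\end{center}

\subsection{An example: two binary settings}

Give Alice binary measurements $a,a'$ and Bob $b,b'$. At most three of
\[
a\leftrightarrow b,\qquad a\leftrightarrow b',\qquad a'\leftrightarrow b,\qquad a'\oplus b'
\]
can hold, and (\ref{LB}) is then the CHSH inequality. Its eight relabellings define facets and form a complete set \cite{Fine}, and each is violated by measurements on a Bell state. So eight inequalities of length four and defect one suffice here. Defect one also suffices for the Hardy, GHZ and Kochen--Specker arguments \cite{AH}.

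\subsection{The general case}

In the $(n,k,l)$ Bell scenario, each of $n$ agents chooses among $k$ measurements with $l$ outcomes. A probability table has $T=(kl)^n$ entries. Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge2$ there is $c_n>0$ such that the following hold in the $(n,k,l)$ scenario, whenever $k,l\ge2$ and $kl$ is sufficiently large in terms of $n$.
\begin{enumerate}
\item There is a complete set of at most $k^{(n+1)T}$ logical Bell inequalities, each of length at most $k^{(n+1)T}$.
\item Every quantum-complete set of Bell inequalities, logical or not, has at least $k^{c_nT}$ members.
\item Every quantum-complete set of logical Bell inequalities contains one whose defect, and hence length, is at least $k^{c_nT}$.
\end{enumerate}
Moreover, the local polytope has between $k^{c_nT}$ and $k^{(n+1)T}$ facets.
\end{theorem}

The same constructions apply to the correlation polytope $c(k)$ of $k$ events and their pairwise conjunctions. This is linearly isomorphic to the cut polytope on $k+1$ nodes \cite{DL}.

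\begin{theorem}\label{cor}
The polytope $c(k)$ has $2^{\Theta(k^2\log k)}$ facets. When its facet inequalities are written with coprime integers, the largest absolute value of a coefficient is $2^{\Theta(k^2\log k)}$.
\end{theorem}

These results compare with earlier work as follows.
\begin{itemize}
\item Werner and Wolf \cite{WW} discuss the number of Bell inequalities. They have an exact count for full correlations with two binary settings per site, and otherwise appeal to general bounds on polytopes. Many families of facets have been constructed since, for example from cut polytopes \cite{AIIS}. Recent work determines how many settings a bipartite facet can require \cite{ZG}, and how facets arise from regular subdivisions \cite{YQ}. We know of no earlier lower bounds of the orders given above.
\item Specially chosen $0/1$-polytopes of dimension $D$ can have $2^{\Theta(D\log D)}$ facets. B\'ar\'any and P\'or proved this by a random construction \cite{BP}, and Castillo and Ferroni have given explicit examples with the optimal leading constant \cite{CaFe}. Examples with coefficients of this order come from the matrices of Alon and V\~u \cite{AV,Zie}. Theorem~\ref{cor} says that Pitowsky's polytope itself attains both extremes, up to the constant in the exponent, although it has only $2^{O(\sqrt D)}$ vertices.
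\item For three $l$-valued variables observed in pairs, Eriksson, Fienberg, Rinaldo and Sullivant \cite{EFRS} obtain $2^{\Omega(l)}$ facets. Propositions~\ref{upper} and~\ref{outcomes} below show that the number is $2^{\Theta(l^2)}$.
\end{itemize}

\section{From logical inequalities to faces}

\subsection{Formalization}

We use the framework of \cite{AB}. A scenario consists of finitely many measurements, each with a finite outcome set, and a family $\M$ of contexts covering them. We put $r=|\M|$. An empirical model $e$ gives a distribution $e_C$ on the joint outcomes of each $C\in\M$, with consistent marginals. The set $\Omega$ of global outcome assignments is the vertex set of the non-contextual polytope $P$, and every empirical model lies in the affine hull of $P$ \cite[\S5]{AB}. We write $\LL(n,k,l)$ for the polytope of the $(n,k,l)$ scenario. Also, $[t]=\{1,\dots,t\}$, and a condition in square brackets denotes its indicator.

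An affine function on the affine hull of $P$ is determined by its values on $\Omega$. The resulting space $V$ of functions on $\Omega$ consists of the sums of terms each depending on a single context. We identify a face with its vertex set, so that a \emph{face} is a non-empty zero set of a non-negative $f\in V$. If the face is a facet, we call $f$ a \emph{slack} of it. The slack is unique up to a positive factor, and spans an extreme ray of the cone of non-negative functions in $V$.

The \emph{height} of a facet is the least value of $\max f$ over its integer-valued slacks $f$. If (\ref{LB}) defines the facet, then $K$ minus the number of true propositions is such a slack. Hence
\begin{equation}\label{lh}
\text{length}\;\ge\;\text{height}.
\end{equation}
Let $F(P)$ be the number of facets of $P$, and $H(P)$ their greatest height. We need three standard facts.
\begin{description}
\item[(F1)] A face of a face is a face. In particular, we may pass to a face by imposing any satisfiable set of conditions, each involving only one context.
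\item[(F2)] Every facet of a face $P'$ of $P$ is the intersection of $P'$ with a facet of $P$. Hence $F(P')\le F(P)$ and $H(P')\le H(P)$.
\item[(F3)] Let $Z$ be a face and $\Lambda$ a linear functional on $V$. If some $f\in V$ vanishes on $Z$ and has $\Lambda f\ne0$, then the slack of some facet has the same two properties.
\end{description}
The last holds because the affine hull of $Z$ is the intersection of the facet hyperplanes containing it, so that their slacks span the functions vanishing on $Z$. Note that $f$ need not be non-negative in (F3).

\subsection{The upper bound}

We adapt B\'ar\'any's volume argument and the usual determinant bound (see \cite{Zie}), using the fact that deterministic tables are sparse.

\begin{proposition}\label{upper}
In any scenario with $\dim P=D\ge1$, there are at most $(D+1)r^D$ facets. Each is defined by a logical Bell inequality of length at most $D(r+1)^{D/2}$.
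\end{proposition}

\begin{proof}
Choose $D$ table entries which form affine coordinates for $P$. Each vertex becomes a $0/1$-vector with at most $r$ ones. So $P$ lies in the simplex $\{x\ge0,\ \sum x_i\le r\}$, of volume $r^D/D!$. A triangulation of $P$ using its vertices has at most $r^D$ simplices, since each has volume at least $1/D!$. Every facet of $P$ contains a facet of one of them, which gives the first claim.

A facet passes through $D$ affinely independent vertices $v$. It has an inequality $a\cdot x\le b$ whose coefficients are, up to sign, maximal minors of the matrix with rows $(1,v)$. Hadamard's inequality gives $|a_i|\le(r+1)^{D/2}$. As in \cite{AH}, take $a_i$ copies of the $i$th event if $a_i>0$, and $|a_i|$ copies of its negation otherwise. The number of true propositions at a vertex $v$ is $a\cdot v$ plus a constant, so (\ref{LB}) defines this facet.
\end{proof}

The facet inequalities form a complete set. In a Bell scenario, $D\le T$ and $r=k^n$, so both bounds are at most $(2r)^D\le k^{(n+1)T}$. This proves the upper bounds in Theorem~\ref{main}.

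\subsection{Correlation polytopes as faces}

Given a list of measurements, its \emph{$n$-wise polytope} is the non-contextual polytope in which all $n$-element subsets are contexts. Here $V$ consists of the functions of \emph{degree at most $n$}, meaning sums of terms each depending on at most $n$ measurements. Functions of degree at most one are called \emph{additive}. We write $P_n(p,l)$ for the $n$-wise polytope of $p$ measurements with outcomes $0,\dots,l-1$. Thus $c(k)=P_2(k,2)$.

Comparing polytopes through their faces is a familiar technique \cite{Mak}. We need the following instances, for $n\ge2$.

\begin{lemma}\label{embed}
\emph{(a)} $P_n(n+k-1,l)$ is isomorphic to a face of $\LL(n,k,l)$.

\emph{(b)} The $n$-wise polytope of measurements with $l_1,l_2,\dots$ outcomes is isomorphic to a face of $P_n(p,l)$, provided that $\sum_i\lceil(l_i-1)/(l-1)\rceil\le p$.
\end{lemma}

\begin{proof}
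(a) Regard the measurements of agent $j$ as copies of $x_j,\dots,x_{j+k-1}$, and use (F1) to require that copies agree. Any indices $i_1<\dots<i_n$ in $[n+k-1]$ satisfy $j\le i_j\le j+k-1$, so they occur in a context. Hence $V$ restricts to exactly the functions of degree at most $n$.

(b) Represent the $i$th measurement by a group of $\lceil(l_i-1)/(l-1)\rceil$ measurements, of which at most one may be non-zero. Forbid surplus outcomes, and set unused measurements to $0$. These conditions define a face. On it, the products of at most $n$ indicators of non-zero outcomes span the same space for both lists of measurements.
\end{proof}

\section{Many inequalities}

The idea is to let $n-1$ measurements select a branch, and to choose a supporting plane of one fixed quadratic function independently in each branch. A few branches are spent on making that function rigid. Supporting planes of a common function also underlie the description of Bell facets in \cite{YQ}. Our source of many planes is related to the staircase triangulation used in \cite{CaFe}.

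\begin{proposition}\label{many}
Let $h\ge2$, $t\ge1$ and $N=ht$. If $p\ge3nh$, then $F(P_n(p,t+1))\ge h^{N^n}$.
\end{proposition}

\begin{proof}
Put $d=n-1$. Since $2h+2+3hd\le3nh$, Lemma~\ref{embed}(b) and (F2) allow us to work with the $n$-wise polytope of
\[
x_1,\dots,x_h\in\{0,\dots,t\},\quad y\in\{0,\dots,N\},\quad u,v\in\{0,1\},\quad \beta_1,\dots,\beta_d\in\{0,\dots,3N\}.
\]
Write $w=(x,y,u,v)$ and $|x|=\sum_i x_i$, and define
\[
q(w)=-(|x|+u)(y+v)+2(N+1)\,(u|x|+vy).
\]

\emph{Step 1: three kinds of branch.} A \emph{tilt} is a non-negative function of $w$ which differs from $q$ by an additive function. Suppose that $g\ge0$ differs from $q$ by an additive function on a product set $R$. Then $g$ extends to a tilt: extend the additive function, and add a large multiple of the number of coordinates lying outside their ranges in $R$. We obtain the following tilts in this way.
\begin{description}
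\item[Type I,] one for each $(i,o)\in[h]\times[t]$. On $R$ we have $x_i=o-1+\xi$ with $\xi\in\{0,1\}$, the other entries of $x$ are $0$, and $v=0$. Take
\[ g=(1-\xi-u)\,y+(N+1)(1-\xi-u)^2. \]
\item[Type II,] one for each $j\in[N]$. On $R$ we have $y=j-1+\eta$ with $\eta\in\{0,1\}$, and $u=0$. Take
\[ g=(1-\eta-v)\,|x|+(N+1)(1-\eta-v)^2. \]
\item[Type III,] one for each of the $h^N$ integer arrays $(\tau_{io})_{i\in[h],\,o\in[t]}$ with $(o-1)h<\tau_{io}\le oh$. On $R$ we have $u=v=0$. Take
\[ g=\sum_{i,o}\Big([x_i\ge o]\,(\tau_{io}-y)+\max\{0,\,y-\tau_{io}\}\Big). \]
\end{description}
The first two are non-negative because $0\le y,|x|\le N$. In the third, every summand is non-negative, and the non-additive part is $-|x|y$.

\emph{Step 2: a face.} Call $\beta$ \emph{full} if it has no zero entry. Reserve $2N$ full tuples for the tilts of types I and II. At least $(3N)^d-2N\ge N^d$ full tuples remain. Assign to each of them an arbitrary array $\tau^\beta$ and its tilt. There are at least $h^{N^n}$ such assignments; fix one.

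Let $f(\beta,\cdot)$ be the assigned tilt if $\beta$ is full. Let it be $(-1)^nq$ plus a large constant if $\beta=0$, and zero for all other $\beta$. Then $f\ge0$, and $f=\mu(\beta)q(w)+\ell_\beta(w)$, where each $\ell_\beta$ is additive and
\[
\mu(\beta)=\prod_{j=1}^d\big(1-[\beta_j=0]\big)-(-1)^d\prod_{j=1}^d[\beta_j=0].
\]
The top terms cancel, so $\mu$ has degree at most $n-2$. Thus $f$ has degree at most $n$, and its zero set $Z$ is a face.

Write $\partial_{io}$ for the difference on raising $x_i$ from $o-1$ to $o$, and $\partial_j$ for the difference on raising $y$ from $j-1$ to $j$. Define $\partial_u,\partial_v$ similarly. For full $\beta$ we have $\partial_{io}\partial_jf=-1$. By (F3), there is a facet slack $f'$, vanishing on $Z$, for which one of these mixed differences is non-zero.

\emph{Step 3: the facet determines the assignment.} Put $f'_\beta=f'(\beta,\cdot)$. This is zero unless $\beta$ is full or $0$. Fix a full $\beta$. Taking the difference between the values $\beta_j$ and $0$ of a measurement lowers the degree by one. Doing so for $j=2,\dots,d$ yields $f'_\beta$, which therefore has degree at most two. Doing so for all $j$ shows that $f'_\beta+(-1)^df'_0$ is additive. Consequently, a mixed difference of $f'_\beta$ in two distinct coordinates of $w$ depends neither on the other coordinates nor on the full tuple $\beta$.

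In a branch of type I, $f'_\beta$ vanishes at $(\xi,u)=(1,0)$ and $(0,1)$ for all $y$. In a branch of type II, it vanishes at $(\eta,v)=(1,0)$ and $(0,1)$ for all $x$. Hence
\[
\partial_j\partial_u f'_\beta\;=\;\partial_{io}\partial_jf'_\beta\;=\;\partial_{io}\partial_vf'_\beta\qquad\text{for all }i,o,j .
\]
The middle expression is therefore a constant $-\lambda$, and $\lambda\neq0$ by the choice of $f'$. The vanishing for all $x$ also shows that mixed differences between distinct $x_i$ are zero. So at $u=v=0$ we have
\[
\partial_{io}f'_\beta=\kappa^\beta_{io}-\lambda y
\]
for constants $\kappa^\beta_{io}$ determined by $f'$.

Now let $\beta$ carry a tilt of type III. Set $u=v=0$ and $y=\tau^\beta_{io}$, and for $i'\ne i$ set $x_{i'}=|\{o':\tau^\beta_{i'o'}\le y\}|$. Every summand of the tilt vanishes, both for $x_i=o-1$ and for $x_i=o$. So $\partial_{io}f'_\beta=0$ there, and $\tau^\beta_{io}=\kappa^\beta_{io}/\lambda$. This ratio is unchanged by rescaling $f'$. Different assignments therefore give different facets.
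\end{proof}

\section{Long inequalities}

By (F3), we can force a large height by building an ill-conditioned linear system into a face. We use the following result.

\begin{theorem}[Alon and V\~u \cite{AV}]\label{av}
The largest absolute value of an entry in the inverse of an invertible $h\times h$ matrix with entries in $\{0,1\}$ is $h^{(1/2+o(1))h}$.
\end{theorem}

One such matrix gives far less than we need, so we connect many copies along a path winding through an $n$-dimensional grid. Podolskii \cite{Pod} uses a related ordering to force large weights in polynomial threshold functions.

\subsection{Chains of amplifiers}

A \emph{box} $B$ in a product of $n$ sets is a product of $n$ ordered two-element subsets, its \emph{sides}. We write $\Delta_Bq$ for the $n$-fold difference of a function $q$ over $B$. This vanishes if $q$ is independent of some coordinate. We say that $q$ \emph{solves} a set of boxes if $\Delta_Bq=0$ for each of them.

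Let $A=A_1\times\dots\times A_n$, where $0,1\in A_j$ for all $j$ and $2\in A_1$. Fix a linear space of \emph{admissible} functions on $A$, invariant under exchanging $1$ and $2$ in $A_1$. The two \emph{ports} are the boxes $\Pi_\epsilon=\{0,\epsilon\}\times\{0,1\}^{n-1}$, for $\epsilon=1,2$. An \emph{amplifier of gain $\gamma$} is a set of boxes in $A$ such that:
\begin{description}
\item[(A1)] every admissible solution $W$ has $\Delta_{\Pi_2}W=\gamma\,\Delta_{\Pi_1}W$;
\item[(A2)] some admissible solution has $\Delta_{\Pi_1}W=1$ and vanishes wherever a coordinate is $0$.
\end{description}

Now put $S_j=[s_j]\times A_j$. The product $S=\prod_jS_j$ consists of $L=\prod_js_j$ copies of $A$, called \emph{blocks}, indexed by the grid $\prod_j[s_j]$. A function on $S$ is admissible if it is so on each block. List the grid points as $p^1,\dots,p^L$, with consecutive points differing by one in a single coordinate.

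Given amplifiers with gains $\gamma_1,\dots,\gamma_L$, we define a set $\BB$ of boxes in $S$. Place the $i$th amplifier in block $p^i$, exchanging $1$ and $2$ in $A_1$ when $i$ is even. The \emph{input} of that block is its copy of $\Pi_1$ for odd $i$, and of $\Pi_2$ for even $i$. The other port is its \emph{output}. Thus the output of $p^i$ and the input of $p^{i+1}$ are copies of the same port $\Pi$.

If these two blocks differ in coordinate $j$, add two \emph{links} to $\BB$. They are obtained from the output of $p^i$ by replacing its $j$th side with $\{(p^i_j,\alpha),(p^{i+1}_j,\alpha)\}$, where $\alpha$ is either element of the $j$th side of $\Pi$. Finally, let $\Lambda_0$ be the difference over the input of $p^1$, and $\Lambda_i$ the difference over the output of $p^i$.

\begin{lemma}\label{chain}
Every admissible solution $q$ of $\BB$ has $\Lambda_iq=\gamma_i\Lambda_{i-1}q$ for all $i\in[L]$. Some admissible solution has $\Lambda_0q=1$.
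\end{lemma}

\begin{proof}
Subtracting the two link equations shows that the differences over the output of $p^i$ and the input of $p^{i+1}$ agree. Now apply (A1).

For existence, use in block $p^i$ the function from (A2), with $1$ and $2$ exchanged for even $i$, multiplied by $\gamma_1\cdots\gamma_{i-1}$. On a link with $\alpha=0$, all values vanish. On the other link, only two corners can have non-zero values. They are adjacent, and both have the value $\gamma_1\cdots\gamma_i$.
\end{proof}

It remains to impose $\BB$ by a face. We cannot afford an outcome for each box, and we economize differently in two regimes.

\subsection{Many settings}

\begin{proposition}\label{settings}
Let $h$ be sufficiently large, $t\ge1$ and $N=ht$. If $p\ge5nh$, then $H(P_n(p,t+1))\ge2^{-n}h^{N^n/3}$.
\end{proposition}

\begin{proof}
\emph{The amplifier.} Let $A_1$ be the disjoint union of $\{0,1,2\}$ and the cube $\{0,1\}^h$, and let $A_j=\{0,1\}$ for $j\ge2$. A function is admissible if it is affine on the cube whenever the other coordinates are fixed. By Theorem~\ref{av}, choose a $0/1$-matrix $G$, with rows $G_1,\dots,G_h$, and an entry $\gamma=(G^{-1})_{ab}$ with $|\gamma|\ge h^{h/3}$. Take the $h+2$ boxes $E\times\{0,1\}^{n-1}$, where $E$ is one of
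\[
\{0,\mathbf 0\},\qquad\{0,G_i\}\ \ (i\ne b),\qquad\{1,G_b\},\qquad\{2,\mathbf e_a\}.
\]
Here $\mathbf 0$ and $\mathbf e_a$ are the zero vector and a unit vector of the cube.

Given an admissible solution, let $\omega(\alpha)$ be its difference over $\{0,\alpha\}\times\{0,1\}^{n-1}$. The first box makes $\omega$ linear on the cube, say $\omega(\xi)=\mathbf c\cdot\xi$. The remaining boxes say that $G\mathbf c=\omega(1)\mathbf e_b$ and $\omega(2)=\mathbf c_a$. This proves (A1). For (A2), solve these equations with $\omega(1)=1$ and $\omega(0)=0$, put $W(\alpha,1,\dots,1)=\omega(\alpha)$, and let $W$ vanish elsewhere.

Form $\BB$ from copies of this amplifier, with $s_1=t$ and $s_2=\dots=s_n=N$. Then $|\gamma|^L\ge h^{N^n/3}$. At most $(2h+9)t\le3N$ different sides occur in the first coordinate, and at most $3N$ in each other coordinate.

\emph{The face.} We use the measurements
\[
\beta_1\in[t]\times\{0,1,2,\star\},\quad x_1,\dots,x_h\in\{0,\dots,t\},\quad\beta_j\in S_j\ \ (2\le j\le n),\quad z_1,\dots,z_n,
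\]
where $z_j$ ranges over the sides occurring in coordinate $j$. Lemma~\ref{embed}(b) applies, since $4+h+2h(n-1)+3hn\le5nh$. Encode $(o,\alpha)\in S_1$, for $\alpha\in\{0,1,2\}$, by $\beta_1=(o,\alpha)$ and $x=0$. Encode a cube point $(o,\xi)$ by $\beta_1=(o,\star)$ and $x=o\xi$. Let $Z$ consist of the assignments in which $z_1\times\dots\times z_n\in\BB$ and $(\beta,x)$ encodes a corner of this box.

The side $z_1$ contains at most one cube point $(o,\xi)$; put $\xi=\mathbf 0$ if it contains none. Impose the following conditions, each on at most $n$ measurements:
\begin{itemize}
\item $z_1\times\dots\times z_n\in\BB$, and $\beta_j\in z_j$ for each $j\ge2$;
\item $\beta_1$ occurs in the code of a member of $z_1$;
\item $x_i\in\{0,o\xi_i\}$ for each $i$, and $x_i=0$ unless $\beta_1$ contains $\star$.
\end{itemize}
On the resulting face, the degree-two function $\sum_i\xi_i(z_1)\,([\beta_1\text{ contains }\star]-[x_i\ne0])$ is non-negative and has zero set $Z$. So $Z$ is a face.

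\emph{The functions vanishing on it.} Let $f$ have degree at most $n$. Let $q$ be the sum of those terms of $f$ which involve all of $\beta_2,\dots,\beta_n$ and one of $\beta_1,x_1,\dots,x_h$. Then $q$ defines an admissible function on $S$. Every other term is independent of some coordinate of $S$, so $\Delta_Bf(\cdot,z)=\Delta_Bq$ for every box $B$ and every $z$. In particular $\Lambda_if$ is well defined, and if $f$ vanishes on $Z$ then $q$ solves $\BB$.

Conversely, any admissible solution $q$ is a sum of terms of this kind, since $\xi_i=[x_i=o]$ on the $o$th copy of the cube. Let $E_j$ substitute the first element of $z_j$ for the $j$th coordinate, using its code when $j=1$. Put $f=\prod_j(1-E_j)\,q$. Each term still depends on at most $n$ measurements, and $\Lambda_0f=\Lambda_0q$. At a point of $Z$, the value of $f$ is zero if some coordinate is the first element of its side. Otherwise it is the difference of $q$ over $z_1\times\dots\times z_n$, which is also zero.

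By Lemma~\ref{chain} and (F3), some facet has a slack $f$ with $\Lambda_Lf=\gamma^L\Lambda_0f\ne0$. If $f$ is integer-valued then $|\Lambda_0f|\ge1$, and so $2^n\max f\ge|\gamma|^L$.
\end{proof}

\subsection{Many outcomes}

When $k=2$, Lemma~\ref{embed}(a) supplies only $n+1$ measurements. A single outcome must then impose many boxes at once.

\begin{proposition}\label{outcomes}
There is a constant $C_n$ such that, for any integer $s\ge1$, if $p\ge n+1$ and $l\ge C_ns$, then $F(P_n(p,l))\ge2^{s^n}$ and $H(P_n(p,l))\ge2^{s^n-n}$.
\end{proposition}

\begin{proof}
\emph{The amplifiers.} Let $A_j=\{0,1,2,3\}$ for all $j$, with every function admissible. The single box $\{1,2\}\times\{0,1\}^{n-1}$ is an amplifier of gain $1$. For gain $2$, take the products with $\{0,1\}^{n-2}$ of
\[
\{0,1\}\times\{0,2\},\quad\{1,3\}\times\{0,1\},\quad\{0,3\}\times\{1,2\},\quad\{2,3\}\times\{0,2\},\quad\{1,2\}\times\{1,2\}.
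\]
Writing $\omega_{ab}$ for the difference over $\{0,a\}\times\{0,b\}\times\{0,1\}^{n-2}$, these say
\[
\omega_{12}=0,\qquad\omega_{11}=\omega_{31}=\omega_{32}=\omega_{22},\qquad\omega_{11}+\omega_{22}=\omega_{12}+\omega_{21}.
\]
Hence $\omega_{21}=2\omega_{11}$. For (A2), take the solution with $\omega_{11}=1$, put $W(a,b,1,\dots,1)=\omega_{ab}$ for $a\in[3]$ and $b\in[2]$, and let $W$ vanish elsewhere.

Take every $s_j=s$, so that $L=s^n$. Choose any gains in $\{1,2\}^L$, and form $\BB$.

\emph{The face.} The \emph{position} of a box is the vector $\pi$ in which $\pi_j$ is the least grid index in its $j$th side. Its \emph{shape} is its class under translation of the grid indices. Its \emph{label} is the triple
\[
\Big(\text{shape},\ \ \pi\bmod2,\ \ \sigma=\textstyle\sum_j\pi_j\Big).
\]
The number of shapes is bounded in terms of $n$. So for some $C_n\ge4$, at most $C_ns$ labels occur over all choices of gains. We work with the $n$-wise polytope of measurements $\beta_j\in S_j$, for $j\in[n]$, and one measurement $z$ ranging over these labels. Put
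\[
Z=\{(\beta,z):\ \beta\in B\text{ for some }B\in\BB\text{ with label }z\}.
\]

We obtain $Z$ as a face in three stages. First require that each $\beta_j$ lies in a translate of the $j$th side of the shape named by $z$, at a position $\pi_j$ of the parity named by $z$. These translates are disjoint, so $z$ and $\beta_j$ determine $\pi_j$.

Next, let $\theta$ be the sum of the grid indices of $\beta_1,\dots,\beta_n$, minus $\sigma$. This is additive and integer-valued, so $\theta(\theta-1)$ is non-negative and has degree two. Require it to vanish. At most one side of a box involves two grid indices, so $\theta$ exceeds the even number $\sum_j\pi_j-\sigma$ by $0$ or $1$. Our requirement thus says exactly that $\sum_j\pi_j=\sigma$.

The box is now determined by the $n$ measurements $z,\beta_1,\dots,\beta_{n-1}$. Finally, require that it belongs to $\BB$.

\emph{The functions vanishing on it.} A function $f$ of degree at most $n$ is a function $q(\beta)$ plus terms each omitting some $\beta_j$. So $f$ and $q$ have the same box differences, and if $f$ vanishes on $Z$ then $q$ solves $\BB$.

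Conversely, let $q$ solve $\BB$, and let $B=\prod_jB_j\in\BB$. If $E_j$ substitutes the first element of $B_j$ for $\beta_j$, then $\prod_j(1-E_j)q=0$ on $B$. Expanding, we can write $q=\sum_jq_{B,j}$ on $B$, with $q_{B,j}$ independent of $\beta_j$. Extend $q_{B,j}$ to $S$, still independently of $\beta_j$, by making it zero if $\beta_i\notin B_i$ for some $i\ne j$.

Any other box with the same label has a different position with the same sum. It therefore differs from $B$ in at least two coordinates, and in those coordinates the sides are disjoint. So every $q_{B,j}$ vanishes on it. It follows that
\[
f=q-\sum_{B\in\BB}\,[z\text{ is the label of }B]\,\sum_{j}q_{B,j}
\]
has degree at most $n$, vanishes on $Z$, and satisfies $\Lambda_0f=\Lambda_0q$.

By Lemma~\ref{chain} and (F3), some facet has a slack $f$ with $\Lambda_if=\gamma_i\Lambda_{i-1}f\ne0$ for all $i$. This facet determines the gains, so there are at least $2^L$ facets. When all gains are $2$, its height is at least $2^{L-n}$. Lemma~\ref{embed}(b) and (F2) complete the proof.
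\end{proof}

\section{Quantum violations}

A facet need not have a quantum violation (see the discussion in \cite[\S1.4]{YQ}). However, we can always attach one at small cost. The following lemma is a variation on the lifting of Bell inequalities \cite{Pir}.

\begin{lemma}\label{quantum}
Let $n,k,l\ge2$, and let $\LL'$ be either $\LL(n,k+2,l)$ or $\LL(n,k,l+2)$. Every facet slack $f$ of $\LL(n,k,l)$ is the restriction of a facet slack of $\LL'$ which is negative on some quantum model.
\end{lemma}

\begin{proof}
The old assignments $\Omega$ are regarded as new ones by giving any new measurement the outcome $0$. Write $V'$ for the function space of $\LL'$.

A non-negative additive function is a non-negative combination of indicators $[x=o]$. Each of these splits further according to the outcome of another agent's measurement. Since $f$ is extreme, it is not additive. So it has a non-zero mixed difference $\Lambda f$ over some square, in which two measurements $a,b$ take two values each and the rest are fixed. These belong to different agents, say Alice and Bob.

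We enlarge the square to a four-dimensional cube $\Gamma$ with coordinates $a,a',b,b'$.
\begin{itemize}
\item With two new outcomes, let $a'$ be another measurement of Alice, ranging over its two new outcomes. Let $\chi_A$ indicate that $a'$ has a new outcome.
\item With two new settings $a',a''$, let $a'$ range over $\{0,1\}$ and fix $a''=1$. Let $\chi_A=[a''=1]$.
\end{itemize}
Do the same for Bob, and keep the remaining measurements as in the square. Both $\Omega$ and $\Gamma$ are product sets, and $\chi_A,\chi_B$ are $0$ on the first and $1$ on the second. Require each of Alice's measurements to lie in its range for the set indicated by $\chi_B$, and every other measurement to lie in its range for the set indicated by $\chi_A$. By (F1), this shows that $\Omega\cup\Gamma$ is a face.

Extend $f$ to any $\tilde f\in V'$. On $\Gamma$, treat $a,a',b,b'$ as bits, where $a'$ and $b'$ indicate outcomes not occurring in $\Omega$. A context containing $a$ and $b$ contains no other measurement of Alice or Bob. So the coefficient of $ab$ in the restriction to $\Gamma$ of any $g\in V'$ is $\Lambda g$.

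By relabelling and scaling, choose a CHSH slack on $\Gamma$ whose $ab$ coefficient is $\Lambda f$. It differs from $\tilde f|_\Gamma$ by a linear combination of
\[
\chi_A,\quad a\chi_B,\quad b\chi_A,\quad a',\quad b',\quad ab',\quad a'b,\quad a'b'.
\]
All of these lie in $V'$ and vanish on $\Omega$. So some $g\in V'$ equals $f$ on $\Omega$ and this CHSH slack on $\Gamma$.

The zeros of $g$ in $\Omega\cup\Gamma$ form a face. By (F3), some facet slack $g'$ of $\LL'$ vanishes there and has $\Lambda g'\ne0$. Its restrictions to $\Omega$ and $\Gamma$ are non-zero, non-negative, and vanish on the respective facets. They are therefore positive multiples of $f$ and of the CHSH slack.

Now use a quantum violation of this CHSH inequality for $a,a',b,b'$, and give the other measurements their fixed outcomes in $\Gamma$. This model lies in the affine hull of $\Gamma$, so $g'$ is negative on it.
\end{proof}

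\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Choose $k_0$ large in terms of $n$. If $k\ge k_0$, apply Propositions~\ref{many} and~\ref{settings} with $h=\lfloor(k-2)/(5n)\rfloor$ and $t=l-1$. Then $h\ge\sqrt k$ and $N\ge kl/(20n)$. By Lemma~\ref{embed}(a) and (F2), both $F$ and $H$ are at least $k^{cT}$ for $\LL(n,k-2,l)$, where $c>0$ depends only on $n$.

If $k<k_0$, then $l$ is large. Proposition~\ref{outcomes}, with $s=\lfloor(l-2)/C_n\rfloor$, gives the same conclusion for $\LL(n,k,l-2)$, after decreasing $c$.

In either case, Lemma~\ref{quantum} shows that $\LL(n,k,l)$ has at least $k^{cT}$ facets with quantum violations, and that one of them has height at least $k^{cT}$.

Each such facet is defined by some member of any finite quantum-complete set. To see this, take $e_0$ in its relative interior and a quantum model $e_1$ violating it. The models $(1-\varepsilon)e_0+\varepsilon e_1$ are quantum and contextual for $0<\varepsilon\le1$. One member of the set is violated for arbitrarily small $\varepsilon$. It is therefore tight at $e_0$, and hence on the whole facet. It is not tight on the whole polytope, being violated in its affine hull. This proves part 2.

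For part 3, consider an inequality (\ref{LB}) of defect $\delta$. Assign each proposition to a context containing its measurements, and let $\nu_C(s)$ count those assigned to $C$ which fail at the joint outcome $s$. The inequality reads
\[
\sum_{C,s}\nu_C(s)\,e_C(s)\;\ge\;\delta .
\]
Replacing $\nu$ by $\min\{\nu,\delta\}$ leaves the minimum over global assignments equal to $\delta$, and can only strengthen the inequality. The result is the logical Bell inequality of the $r\delta$ propositions
\begin{equation}\label{levels}
\text{``the outcome $s$ in context $C$ has $\nu_C(s)<j$''},\qquad C\in\M,\ j\in[\delta].
\end{equation}
So a quantum-complete set with defects at most $\delta$ yields one with lengths at most $r\delta$, which is finite up to equivalence. By the previous paragraph and (\ref{lh}), $r\delta\ge k^{cT}$. Since $r=k^n$, we may take $c_n=c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cor}]
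The upper bounds follow from Proposition~\ref{upper} and Hadamard's inequality, since $D,r\le k^2$. For the lower bounds, apply Propositions~\ref{many} and~\ref{settings} with $n=2$, $t=1$ and $h=\lfloor k/10\rfloor$. A facet inequality with integer coefficients of absolute value at most $R$ has height at most $(D+1)R$.
\end{proof}

\section{Length and the contextual fraction}

Long inequalities are needed only very near the classical boundary. Let $\CF(e)$ be the contextual fraction of $e$. By linear programming duality \cite{ABM}, there are weights $y_C(s)\ge0$ whose total is at least $1$ on every global assignment, and for which $\sum y_C(s)e_C(s)=1-\CF(e)$.

\begin{proposition}
In any scenario, a contextual model $e$ violates a logical Bell inequality of length at most $r+r^2/\CF(e)$.
\end{proposition}

\begin{proof}
Put $\delta=\lfloor r/\CF(e)\rfloor+1$ and $\nu=\min\{\lceil\delta y\rceil,\delta\}$. Every global assignment falsifies at least $\delta$ of the propositions (\ref{levels}). Under $e$, their failure probabilities sum to at most $\delta(1-\CF(e))+r<\delta$.
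\end{proof}

Thus the quantum models which force part 3 of Theorem~\ref{main} have contextual fraction $k^{-\Omega(T)}$. That part of the theorem measures the cost of \emph{exact} completeness.

\section{Remarks on complexity}

We note three consequences, again for fixed $n$.
\begin{itemize}
\item The inequalities $\sum_ip(\varphi_i)\le m-1$, which come from plain contradictions, are not complete in large scenarios, even for quantum models. The general $K$-consistent form is indispensable.
\item With binary outcomes, any procedure that lists a complete set of inequalities takes time $2^{\Omega(T\log T)}$. Unlike Pitowsky's NP-completeness theorem \cite{Pit91}, this gives a lower bound without any complexity assumption. It concerns the listing of inequalities, and does not bound the cost of testing a single model.
\item Symmetry does not help. There are $n!\,(k!)^n(l!)^{nk}=2^{o(T)}$ relabellings of agents, settings and outcomes, so the number of inequivalent facets is still $k^{\Theta(T)}$.
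\end{itemize}

\section{Concluding remarks}

Logical consistency accounts for all of Boole's conditions. In Bell scenarios with a fixed number of agents, the conditions are as numerous and as long as volume and determinant estimates allow, up to a constant factor in the exponent.

Two questions remain. We have not determined the leading constants, even for $c(k)$. And since $c_n$ depends on $n$, our lower bounds do not cover the regime in which $k$ and $l$ are fixed while the number of agents grows.

\end{document}
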